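\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\title[The Optimal Measure in the Trace Problem]{A Short Proof of the Orloski-Sardari-Smith Theorem on the Schur-Siegel-Smyth Trace Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orloski, Sardari and Smith described the probability measure of least mean on the half-line subject to a logarithmic energy constraint and finitely many polynomial constraints. We give a short, self-contained proof of their theorem. After introducing one Lagrange multiplier for each constraint, we vary the optimal measure in two ways. Mixing it with an arcsine measure gives the dual inequality and confines the support to $[0,16]$, in place of $[0,18]$. Moving it along a rational vector field gives a quadratic equation for its Cauchy transform, from which we read off the support and the density.
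\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Schur-Siegel-Smyth trace problem}
Let $\alpha$ run over the algebraic integers whose conjugates $\alpha_1,\dots,\alpha_n$ are all positive. The trace problem asks for the constant
\[
\lambda^{SSS}:=\liminf_{\alpha}\frac{\alpha_1+\dots+\alpha_n}{n}.
\]
Schur~\cite{Schur} obtained $\lambda^{SSS}\ge\sqrt e$ from the integrality of the discriminant, and Siegel~\cite{Siegel} reached $1.7336$ by using the norm as well. Smyth~\cite{Smyth} obtained $1.7719$ from the inequalities $\int\log|Q|\,d\mu\ge0$, which hold for every limiting distribution $\mu$ of conjugates and every non-zero $Q\in\mathbb Z[x]$. Smith~\cite{Smith} proved a converse to these inequalities and deduced that $\lambda^{SSS}<2$.

Orloski, Sardari and Smith~\cite{OSS} combined Smyth's constraints with a constraint on the logarithmic energy and proved $\lambda^{SSS}\ge1.80203$. A recent preprint of Niedbala Giraudin~\cite{NG} reports $1.80220$ within the same framework. Burgos Gil, Menares, Qu and Sombra~\cite{BMQS} have proved strong duality for a related linear program attached to height functions.

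The main theorem of~\cite{OSS} describes the optimal measure of their problem, and the only proof of it that we know is the original one. Our purpose is to give a simpler proof. We do not revisit the numerical computations.

\subsection{Main Results}
Write $\R^+=[0,\infty)$. For finite positive measures $\mu,\eta$ on $\R$ with finite first moment, put
\[
U_\mu(x):=\int\log|x-y|\,d\mu(y),\qquad I(\mu,\eta):=\int U_\mu\,d\eta,\qquad I(\mu):=I(\mu,\mu).
\]
Since $\log|x-y|\le|x|+|y|$, these lie in $[-\infty,\infty)$. For the same reason, $I(\mu,\eta)$ is symmetric by Tonelli's theorem, and $U_\mu$ is upper semi-continuous by Fatou's lemma.

Fix a finite set $A\subset\R[x]$. A probability measure $\mu$ on $\R^+$ with finite mean is \emph{feasible} if
\[
I(\mu)\ge0\qquad\text{and}\qquad\int\log|Q|\,d\mu\ge0\quad\text{for every }Q\in A.
\]
Let $\lambda_A$ be the infimum of $\int x\,d\mu$ over feasible measures, and call a feasible measure \emph{optimal} if it attains $\lambda_A$. A constant $Q$ excludes either every measure or none, so we leave constants out. Throughout, terms with a zero multiplier are omitted.

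\begin{theorem}\label{main}
Let $A\subset\R[x]$ be a finite set of non-constant polynomials with only real roots. There is exactly one probability measure $\mu=\mu_A$ on $\R^+$ that satisfies, for some $\lambda_Q\ge0$ and $\lambda_0>0$,
\begin{gather}
\int x\,d\mu=\lambda_A,\qquad I(\mu)=0,\qquad\int\log|Q|\,d\mu=0\ \text{ if }\lambda_Q\ne0,\label{slack}\\
x\ge\lambda_A+\sum_{Q\in A}\lambda_Q\log|Q(x)|+\lambda_0U_\mu(x)\ \text{ on }\R^+,\text{ with equality on }\Sigma:=\operatorname{supp}\mu.\label{dual}
\end{gather}
It is the unique optimal measure. Its support has the form $\Sigma=\bigcup_{i=0}^l[a_{2i},a_{2i+1}]$ with $a_0<\dots<a_{2l+1}$. Put
\[
H(x):=\prod_{j=0}^{2l+1}(x-a_j),\qquad D(x):=\prod_{\lambda_Q\ne0}Q(x).
\]
\begin{enumerate}
\item[(a)] Each gap $(a_{2i+1},a_{2i+2})$ contains a root of $D$.
\item[(b)] The density of $\mu_A$ on $\Sigma$ is $|q(x)|\sqrt{|H(x)|}/|xD(x)|$, where $q\in\R[x]$ has degree $\deg D-l$. If $a_0>0$, the density is
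\begin{equation}\label{density}
\frac{|p(x)|\sqrt{|H(x)|}}{\prod_{\lambda_Q\ne0}|Q(x)|},\qquad p\in\R[x],\quad\deg p=\sum_{\lambda_Q\ne0}\deg Q-l-1.
\end{equation}
\item[(c)] If the leading coefficient of each $Q\in A$ has absolute value at least $1$, then $\Sigma\subset[0,16]$.
\item[(d)] If $x\in A$ and no $Q\in A$ has $0<|Q(0)|<1$, then $a_0>0$.
\end{enumerate}
\end{theorem}

For integer polynomials, this contains every assertion of~\cite[Theorem 1.1]{OSS}.

\begin{corollary}\label{integer}
Suppose in addition that $A\subset\mathbb Z[x]$. Then $\Sigma\subset[0,16]$, and if $x\in A$, then $\mu_A$ has the density~\eqref{density}.
\end{corollary}
\begin{proof}
A non-zero integer has absolute value at least $1$, so (c) and (d) apply.
\end{proof}

\begin{remark}
The theorem in~\cite{OSS} is printed for $A\subset\R[x]$ without the conditions on the coefficients in (c) and (d), although its proof assumes integer coefficients (see Lemma 2.6, Section 2.1 and Proposition 2.8 there). These conditions cannot simply be dropped. Appendix~\ref{examples} gives real sets $A$ for which $\Sigma\not\subset[0,18]$, and for which $x\in A$ but~\eqref{density} fails. Theorem~\ref{main} proves all the other assertions for arbitrary real coefficients.
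\end{remark}

\subsection{Method of Proof}
As in~\cite{OSS}, the starting point is the concavity of $I$. There, the condition $I(\mu)\ge0$ is replaced by infinitely many linear conditions, a hyperplane is found for each finite subfamily, and limits are taken. We keep it as a single concave condition. One supporting hyperplane in $\R^{|A|+2}$ then shows that an optimal $\mu$ minimizes, with no constraints left, a functional
\begin{equation}\label{lagr}
\cL(\eta):=\int V\,d\eta-\frac{\lambda_0}{2}I(\eta),\qquad V(x):=x-\sum_{Q\in A}\lambda_Q\log|Q(x)|.
\end{equation}
The theorem follows by differentiating $\cL$ in two directions.

First, we move $\mu$ toward the arcsine measure of an interval $J$. Shrinking $J$ to a point gives~\eqref{dual} at every point, with no exceptional set. Taking $J=[0,\max\Sigma]$ gives the bound $16$, which replaces the truncation argument and the principle of domination in~\cite[Lemma 2.6]{OSS}. Evaluating~\eqref{dual} at the midpoint of a gap gives (a), which replaces the perturbation argument in~\cite[Proposition 2.8]{OSS}.

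Second, we transport $\mu$ along the vector field $x/(z-x)$. This produces a polynomial $N$ such that the density is proportional to $\sqrt{\max(-N,0)}/|xD|$. Factoring $N$ gives the intervals, the vanishing at their ends and the degree of $p$ all at once. This replaces the three families of measures with prescribed potentials and the endpoint analysis in~\cite[Sections 3 and 4]{OSS}.

The tools are classical, and our contribution is to apply them to this problem. The hyperplane argument is the usual proof of the multiplier rule under Slater's condition~\cite[Section 5.3.2]{Boyd}, which~\cite{OSS} also follows, with an arcsine measure as the strictly feasible point. The first variation is that of Gauss and Frostman~\cite[Theorem I.1.3]{ST}. Locating a support by testing against equilibrium measures, and excluding gaps by convexity, go back to Mhaskar and Saff~\cite{MS}; see also~\cite[Section IV.1]{ST}. The quadratic equation is the loop equation of random matrix theory~\cite{BIZ,DKM}, and we derive it by local variations as Mart\'inez-Finkelshtein and Rakhmanov~\cite{MFR} do. The closest precedents for the density formula are the results of Orive and S\'anchez-Lara~\cite{OSL} on external fields with rational derivative, and of Pritsker~\cite{Pritsker} on polynomial-type weights.

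We use no result of~\cite{OSS}. The only fact about potentials that we quote in the proof is the formula~\eqref{arcpot} for an interval.

\subsection{Organization of the Paper}
Section~\ref{convex} proves existence, duality and uniqueness, and locates the support. Section~\ref{cauchy} computes the density. Section~\ref{final} assembles the proof of Theorem~\ref{main}. Appendix~\ref{examples}, which the proof does not use, contains the two examples.

\section{Convex optimization and Lagrange multipliers}\label{convex}

Let $\cP$ be the set of probability measures $\eta$ on $\R^+$ for which $\int x\,d\eta$, $I(\eta)$ and all $\int\log|Q|\,d\eta$ with $Q\in A$ are finite. It contains every feasible measure. The main result of this section is the following.

\begin{proposition}\label{mainprop}
There exist a probability measure $\mu$ on $\R^+$ and multipliers $\lambda_Q\ge0$, $\lambda_0>0$ satisfying~\eqref{slack} and~\eqref{dual}. For any such measure and multipliers, $\mu$ is the unique optimal measure, and it minimizes $\cL$ on $\cP$.
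\end{proposition}

We first recall the arcsine measure $d\omega_J=dx/(\pi\sqrt{(b-x)(x-a)})$ of an interval $J=[a,b]$. It is a probability measure with mean $(a+b)/2$, and its potential is~\cite[Section I.3]{ST}
\begin{equation}\label{arcpot}
U_{\omega_J}(y)=
\begin{cases}
\log\frac{b-a}{4}&\text{if }y\in J,\\[2pt]
\log\Bigl(\frac14\bigl(\sqrt{|y-a|}+\sqrt{|y-b|}\bigr)^2\Bigr)&\text{if }y\in\R\setminus J.
\end{cases}
\end{equation}
The square in the second line is at least $\max(|y-a|,|y-b|)$. Hence, for all $y\in\R$ and $x\in J$,
\begin{equation}\label{arcineq}
U_{\omega_J}(y)\ge\log\frac{b-a}{4}\qquad\text{and}\qquad U_{\omega_J}(y)\ge\log\frac{|x-y|}{4}.
\end{equation}
Let $c_Q$ be the leading coefficient of $Q$. The first inequality gives $\int\log|Q|\,d\omega_{[0,T]}\ge\log|c_Q|+\deg Q\cdot\log(T/4)$, and $I(\omega_{[0,T]})=\log(T/4)$. So for large $T$, the measure $\omega_{[0,T]}$ satisfies every constraint strictly.

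We need two standard lemmas, and we include their proofs.

\begin{lemma}\label{concave}
If $\mu\ne\eta$ are probability measures on $\R^+$ with finite mean and finite energy, then
\[
2I(\mu,\eta)>I(\mu)+I(\eta).
\]
In particular, $\cP$ is convex and $I$ is concave on $\cP$.
\end{lemma}
\begin{proof}
We use the identities
\[
\log|u|=\int_0^\infty\bigl(e^{-t}-e^{-t|u|}\bigr)\frac{dt}{t},\qquad e^{-t|u|}=\frac1\pi\int_\R\frac{te^{isu}}{s^2+t^2}\,ds.
\]
The first integrand has the sign of $\log|u|$, so Tonelli's theorem applies on $|x-y|\ge1$ and on $|x-y|<1$ separately. With $\sigma:=\mu-\eta$ and $\hat\sigma(s):=\int e^{isx}d\sigma(x)$, we get
\[
2I(\mu,\eta)-I(\mu)-I(\eta)=\int_0^\infty\!\!\iint e^{-t|x-y|}\,d\sigma(x)\,d\sigma(y)\,\frac{dt}{t}=\frac1\pi\int_0^\infty\!\!\int_\R\frac{|\hat\sigma(s)|^2}{s^2+t^2}\,ds\,dt>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{exist}
An optimal measure exists.
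\end{lemma}
\begin{proof}
Take feasible measures $\mu_n$ whose means tend to $\lambda_A<\infty$. They form a tight family, so we may assume that they converge weakly to a probability measure $\mu$. Then $\mu_n\times\mu_n\to\mu\times\mu$ as well. For $\varepsilon>0$, the functions
\[
x,\qquad\varepsilon x-\log|Q(x)|,\qquad\varepsilon(x+y)-\log|x-y|
\]
are lower semi-continuous and bounded below for $x,y\ge0$. The limit measure therefore gives each of them an integral no larger than the lower limit along the sequence. Thus $\int x\,d\mu\le\lambda_A$, $\int\log|Q|\,d\mu\ge-\varepsilon\lambda_A$ and $I(\mu)\ge-2\varepsilon\lambda_A$. Now let $\varepsilon\to0$.
\end{proof}

\subsection{Strong duality}
Given $\mu$ and non-negative multipliers, we collect all the logarithmic terms of~\eqref{dual} into one potential. Counting roots with multiplicity, put
\[
\nu:=\lambda_0\mu+\sum_{Q\in A}\lambda_Q\sum_{Q(\alpha)=0}\delta_\alpha,\qquad C:=\lambda_A+\sum_{Q\in A}\lambda_Q\log|c_Q|,
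\]
and
\[
F(x):=V(x)-\lambda_A-\lambda_0U_\mu(x)=x-C-U_\nu(x).
\]
Then~\eqref{dual} says that $F\ge0$ on $\R^+$ and $F=0$ on $\Sigma$.

\begin{proof}[Proof of Proposition~\ref{mainprop}]
Let $\mu$ be optimal. We begin by finding the multipliers. For $\eta\in\cP$, let $g(\eta)\in\R^{|A|+1}$ have the coordinates $I(\eta)/2$ and $\int\log|Q|\,d\eta$ for $Q\in A$. By Lemma~\ref{concave}, the set
\[
K:=\Bigl\{(s,v):\ s\ge\int x\,d\eta\ \text{ and }\ v\le g(\eta)\text{ coordinatewise, for some }\eta\in\cP\Bigr\}
\]
is convex. It contains $(\lambda_A,0)$ but no point $(s,0)$ with $s<\lambda_A$. So there is a supporting hyperplane at $(\lambda_A,0)$: for some $(\tau,w)\ne0$,
\[
\tau s-w\cdot v\ge\tau\lambda_A\qquad\text{for all }(s,v)\in K.
\]
We may increase $s$ and decrease $v$ within $K$, so $\tau\ge0$ and $w\ge0$. Also $\tau\ne0$, because all coordinates of $g(\omega_{[0,T]})$ are positive for large $T$. Normalize $\tau=1$ and call the coordinates of $w$ $\lambda_0$ and $\lambda_Q$. Then $\cL\ge\lambda_A$ on $\cP$. Since $\cL(\mu)=\lambda_A-w\cdot g(\mu)$ and $g(\mu)\ge0$, it follows that
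\begin{equation}\label{comp}
\cL(\mu)=\lambda_A,\qquad\lambda_0I(\mu)=0,\qquad\lambda_Q\int\log|Q|\,d\mu=0\quad(Q\in A).
\end{equation}

Next we prove~\eqref{dual}. For $J=[a,b]\subset\R^+$, the function $t\mapsto\cL((1-t)\mu+t\omega_J)$ is a polynomial whose minimum on $[0,1]$ is at $t=0$. By~\eqref{comp}, its derivative there is $\int F\,d\omega_J$. So $\int F\,d\omega_J\ge0$, that is,
\begin{equation}\label{test}
\int U_{\omega_J}\,d\nu\le\frac{a+b}{2}-C.
\end{equation}
Fix $x\ge0$. If $U_\nu(x)=-\infty$, then $F(x)=+\infty$. Otherwise, take $J=[x,x+\varepsilon]$ and let $\varepsilon\to0$. By~\eqref{arcpot}, $U_{\omega_J}(y)\to\log|x-y|$, and~\eqref{arcineq} supplies the $\nu$-integrable lower bound $\log(|x-y|/4)$. Fatou's lemma turns~\eqref{test} into $U_\nu(x)\le x-C$. Hence $F\ge0$ on $\R^+$.

By~\eqref{comp}, $\int F\,d\mu=0$, so the set $\{x\ge0:F(x)\le0\}$ has full $\mu$-measure. It is closed because $F$ is lower semi-continuous. It therefore contains $\Sigma$, which proves~\eqref{dual}.

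Suppose that $\lambda_0=0$. Then $F=V-\lambda_A$ has finitely many zeros by Rolle's theorem, since $V'$ is a non-zero rational function. So $\Sigma$ is finite, which is impossible because a measure of finite energy has no atoms. Thus $\lambda_0>0$, and~\eqref{slack} follows from~\eqref{comp}.

Finally, let $\mu$ be any probability measure on $\R^+$ satisfying~\eqref{slack} and~\eqref{dual}, with any multipliers $\lambda_Q\ge0$ and $\lambda_0>0$. Then $\cL(\mu)=\lambda_A$. For $\eta\in\cP$ with $\eta\ne\mu$, we integrate~\eqref{dual} against $\eta$ and apply Lemma~\ref{concave} to get
\[
\cL(\eta)\ge\lambda_A+\frac{\lambda_0}{2}\bigl(2I(\mu,\eta)-I(\eta)\bigr)>\lambda_A.
\]
Every optimal $\eta$ has $\cL(\eta)\le\lambda_A$, and so equals $\mu$. This proves the second assertion.
\end{proof}

For the rest of the proof, we fix $\mu=\mu_A$ and multipliers as in Proposition~\ref{mainprop}. The position of the support can be read from $F$.

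\begin{proposition}\label{support}
The set $\Sigma$ is compact and contains no root of $D$. Every bounded component of $\R\setminus\Sigma$ contains a root of $D$. If $|c_Q|\ge1$ for all $Q\in A$, then $\Sigma\subset[0,16]$.
\end{proposition}
\begin{proof}
Let $M:=\nu(\R)>0$. From $|x-y|\le(1+|x|)(1+|y|)$ we get $U_\nu(x)\le M\log(1+|x|)+O(1)$, so $F(x)\to\infty$ as $x\to\infty$. Also $F=+\infty$ at the roots of $D$. Since $F=0$ on $\Sigma$, the first claim follows.

Suppose that a bounded component $(c,d)$ of $\R\setminus\Sigma$ contains no root of $D$, so that $\nu((c,d))=0$. Its midpoint $m$ satisfies $|m-y|^2>|c-y|\,|d-y|$ for all real $y\notin(c,d)$. Taking logarithms and integrating against $\nu$ gives $2F(m)<F(c)+F(d)=0$, contrary to~\eqref{dual}.

For the last claim, let $b:=\max\Sigma>0$ and $J=[0,b]$. Inequality~\eqref{test} holds since $F\ge0$, and $U_\nu(b)=b-C$ since $F(b)=0$. Inserting the two bounds~\eqref{arcineq} into~\eqref{test}, the second with $x=b$, gives
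\[
M\log\frac b4\le\frac b2-C\qquad\text{and}\qquad b-C-M\log4\le\frac b2-C.
\]
If all $|c_Q|\ge1$, then $C\ge0$. Hence $M\log(b/4)\le b/2\le M\log4$, and $b\le16$.
\end{proof}

\section{Explicit computation of the density}\label{cauchy}

We regard $V'=1-\sum_Q\lambda_QQ'/Q$ as a rational function on $\mathbb C$. For $z\in\mathbb C\setminus\R$, define
\[
G(z):=\int\frac{d\mu(x)}{z-x},\qquad\Phi(z):=V'(z)-\lambda_0G(z)=1-\int\frac{d\nu(y)}{z-y}.
\]

\subsection{A quadratic equation}
\begin{lemma}\label{loop}
The function $N(z):=\bigl(zD(z)\Phi(z)\bigr)^2$ is a real polynomial of degree $2\deg D+2$ with positive leading coefficient, and $N(0)=0$.
\end{lemma}
\begin{proof}
Let $f:\R\to\R$ be smooth, with bounded derivative and $f(0)=0$. For small $|t|$, the map $x\mapsto x+tf(x)$ is a bi-Lipschitz bijection of $\R$ that preserves $\R^+$. Let $\mu_t$ be the image of $\mu$ under this map. The potential $U_\mu$ is finite off $\Sigma$, and it is finite on $\Sigma$ by~\eqref{dual}. A bi-Lipschitz map changes $\log|x-y|$ by a bounded amount. So $\mu_t$ has finite energy and finite potential at every real point, and thus $\mu_t\in\cP$. By Proposition~\ref{mainprop},
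\[
\cL(\mu_t)=\int V\bigl(x+tf(x)\bigr)\,d\mu(x)-\frac{\lambda_0}{2}\iint\log\Bigl(1+t\,\frac{f(x)-f(y)}{x-y}\Bigr)\,d\mu(x)\,d\mu(y)
\]
is least at $t=0$; here we used $I(\mu)=0$. The difference quotient is bounded, and $V$ is smooth near the compact set $\Sigma$ by Proposition~\ref{support}. Differentiating under the integrals gives
\[
\int V'f\,d\mu=\frac{\lambda_0}{2}\iint\frac{f(x)-f(y)}{x-y}\,d\mu(x)\,d\mu(y).
\]
This identity is linear in $f$, so it also holds for complex-valued $f$. Take $f(x)=x/(z-x)$, whose difference quotient is $z/((z-x)(z-y))$. We obtain
\[
\int\frac{xV'(x)}{z-x}\,d\mu(x)=\frac{\lambda_0}{2}\,zG(z)^2.
\]
Substituting this into the expansion of $z(V'-\lambda_0G)^2$ gives
\begin{equation}\label{quad}
z\Phi(z)^2=zV'(z)^2-2\lambda_0\int\frac{zV'(z)-xV'(x)}{z-x}\,d\mu(x).
\end{equation}
Now $DV'$ is a real polynomial. For $x\in\Sigma$, the expression $D(z)\bigl(zV'(z)-xV'(x)\bigr)$ is therefore a real polynomial in $z$. It vanishes at $z=x$, and its coefficients are continuous in $x$. So~\eqref{quad} shows that $N(z)/z=zD(z)^2\Phi(z)^2$ is a real polynomial. The degree and the sign of the leading coefficient follow from $\Phi(z)\to1$ as $z\to\infty$.
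\end{proof}

\subsection{Recovering the measure}
\begin{proposition}\label{dens}
The support $\Sigma$ is a finite union of disjoint non-degenerate intervals $[a_{2i},a_{2i+1}]$, $0\le i\le l$, and part \textup{(b)} of Theorem~\ref{main} holds.
\end{proposition}
\begin{proof}
For $\varepsilon>0$, the function
\[
\frac1\pi\operatorname{Im}\Phi(x+i\varepsilon)=\frac1\pi\int\frac{\varepsilon\,d\nu(y)}{(x-y)^2+\varepsilon^2}
\]
is the Poisson integral of $\nu$. It is positive, and as a density it converges weakly to $\nu$ when $\varepsilon\to0$. By positivity, $\operatorname{Im}\Phi=\sqrt{(|\Phi^2|-\operatorname{Re}\Phi^2)/2}$. Since $\Phi^2=N/(zD)^2$, this converges to $\sqrt{\max(-N(x),0)}/|xD(x)|$, locally uniformly away from the roots of $xD(x)$. Away from these finitely many points $\nu=\lambda_0\mu$, and $\mu$ has no atoms. Hence
\begin{equation}\label{inv}
d\mu(x)=\frac{\sqrt{\max(-N(x),0)}}{\pi\lambda_0|xD(x)|}\,dx\qquad\text{on }\R.
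\end{equation}

Thus $\Sigma$ is the closure of $\{x\in\R:N(x)<0\}$. This is a finite union of intervals, whose endpoints $a_0<\dots<a_{2l+1}$ are exactly the real roots of $N$ of odd multiplicity. The non-real roots of $N$ occur in conjugate pairs. They have even multiplicity, because $N$ is the square of a holomorphic function off $\R$. As the leading coefficient of $N$ is positive, we can write
\[
N=(\pi\lambda_0)^2Hq^2,\qquad q\in\R[x],\quad\deg q=\deg D-l.
\]
With~\eqref{inv}, this gives the first formula in (b). If $a_0>0$, then $H(0)\ne0=N(0)$. So $q(x)=xp(x)$ for a real polynomial $p$, which gives~\eqref{density}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{mainprop} gives existence and uniqueness. Proposition~\ref{dens} gives the form of $\Sigma$ and (b), and Proposition~\ref{support} gives (a) and (c).

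Assume the hypotheses of (d), and suppose that $0\in\Sigma$. Then $D(0)\ne0$ by Proposition~\ref{support}, so $|Q(0)|\ge1$ whenever $\lambda_Q\ne0$. Since $x\in A$ and $\mu$ is feasible, $U_\mu(0)=\int\log x\,d\mu\ge0$. Equality in~\eqref{dual} at $0$ now reads
\[
0=\lambda_A+\sum_{\lambda_Q\ne0}\lambda_Q\log|Q(0)|+\lambda_0U_\mu(0)\ge\lambda_A=\int x\,d\mu>0.
\]
This contradiction proves (d).
\end{proof}

\appendix
\section{Two Examples with Real Coefficients}\label{examples}

We show that neither conclusion of Corollary~\ref{integer} holds for all $A\subset\R[x]$.

\subsection{The support}
Let $A=\{x/100\}$. A feasible measure has $\int\log x\,d\mu\ge\log100$, so $\lambda_A\ge100$ by Jensen's inequality. Hence $\Sigma\not\subset[0,18]$.

\subsection{The density}
For $0<s<1$, consider
\[
\Psi(z):=\frac{z+s}{z+1/s}\sqrt{1-\frac1z}\qquad(z\notin[0,1]),
\]
with the principal square root. Cauchy's formula gives
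\[
\Psi(z)=1-\frac{\kappa}{z+1/s}-m\int_0^1\frac{d\eta(x)}{z-x},\qquad m\,d\eta(x)=\frac1\pi\,\frac{x+s}{x+1/s}\sqrt{\frac{1-x}{x}}\,dx,
\]
where $\kappa=(1/s-s)\sqrt{1+s}>0$, and $m>0$ makes $\eta$ a probability measure on $[0,1]$. The continuous function $x-\kappa\log(x+1/s)-mU_\eta(x)$ has derivative $\operatorname{Re}\Psi(x+i0)$ on $(0,1)$ and on $(1,\infty)$. It is therefore constant on $[0,1]$ and increasing on $[1,\infty)$.

As $s\to0$, the density of $\eta$ stays $O(x^{-1/2})$ and tends to the semicircle density $\frac8\pi\sqrt{x(1-x)}$. The semicircle law on $[-2,2]$ has potential $x^2/4-1/2$ there and energy $-1/4$. The difference of a potential and the energy is unchanged by affine maps, so dominated convergence gives $U_\eta(0)-I(\eta)\to3/4$. Fix $s$ for which this difference is positive.

Let $b:=e^{-I(\eta)}$, and let $\mu$ be the image of $\eta$ under $x\mapsto bx$. Then $I(\mu)=0$ and $\int\log x\,d\mu>0$. Choose $c>0$ so that $Q(x):=c(x+b/s)$ satisfies $\int\log|Q|\,d\mu=0$, and put $A:=\{x,Q\}$. The measure $\mu$ is feasible, and for some constant $\lambda$,
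\[
x\ge\lambda+b\kappa\log|Q(x)|+bm\,U_\mu(x)\quad\text{on }\R^+,\text{ with equality on }[0,b].
\]
Integrating against $\mu$ gives $\lambda=\int x\,d\mu\ge\lambda_A$. Integrating against $\mu_A$ and using Lemma~\ref{concave} gives $\lambda_A\ge\lambda$. Hence $\mu=\mu_A$. Its density is unbounded near $0$, whereas~\eqref{density} is bounded on $\Sigma$ because $D$ has no root there. So~\eqref{density} fails, although $x\in A$.

\end{document}
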